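# A short proof of the existence of horizontal decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lisca and Parma proved that every connected, oriented, smooth 4-dimensional cobordism between connected 3-manifolds has a horizontal handlebody decomposition. We give a two-step proof which needs no handle slides, no twisting of 1-handles and no induction. We also give short proofs of their classification theorem in genus one and of their description of the resulting embeddings of rational homology balls in $\mathbb{CP}^2$.

## 1. Introduction

Horizontal decompositions were introduced by Lisca and Parma [LP24] in order to embed rational homology balls in $\mathbb{CP}^2$. They have since been used in [LP25, EMPR], and a related construction appears in [GO]. The main purpose of this note is to simplify the proof that they always exist.

Throughout, $X\colon\partial_-X\to\partial_+X$ is a smooth, compact, connected, oriented 4-dimensional cobordism with non-empty connected ends. Handle decompositions are relative to $\partial_-X$, are ordered by index, and have no 0- or 4-handles. Such decompositions exist by [GS99, Proposition 4.2.13]. If there are $u$ 1-handles, the 2-handles are attached along a framed link in $\partial_-^uX=\partial_-X\,\#^u\,S^1\times S^2$. The *relative framing* of a framed knot lying in a surface is its framing minus the framing induced by the surface.

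**Definition 1.1** ([LP24]). A decomposition with $u$, $\ell$ and $h$ handles of index 1, 2 and 3 is *horizontal of type* $(g,u,\ell,h)$ if $\partial_-^uX$ has a Heegaard surface $\Sigma$ of genus $g>0$ with the following property. The attaching circles of the 2-handles are homotopically non-trivial curves on distinct levels of a product neighborhood $\Sigma\times[0,1]$, and their relative framings are $\pm1$. A decomposition of a closed 4-manifold means one of the complement of two balls, viewed as a cobordism $S^3\to S^3$.

Write $g_H$ for the Heegaard genus. Apart from its last sentence, the next statement is [LP24, Theorem 1.4].

**Theorem 1.2.** *Every cobordism $X$ as above has a horizontal decomposition of type $(u+g_H(\partial_-X),u,\ell,h)$, for some $u,\ell,h$, in which no attaching circle separates its level surface. All the relative framings can be taken equal to $-1$.*

The proof in [LP24] removes bad crossings from a link diagram one at a time, using cancelling pairs and handle slides. It then corrects the framings by twisting 1-handles and adding more pairs, and finally adds pairs to deal with separating curves. A second argument is sketched there, due to the referee and based on Clark [Cl80]. It places the link on a Heegaard surface of larger genus, but it does not give the equality $g=u+g_H(\partial_-X)$.

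Our first step also places the link on a stabilized Heegaard surface. This idea is well known: it occurs in the construction of trisections from handle decompositions by Gay and Kirby [GK16], and the way we adjust framings is that of the referee's sketch. The new point is the second step. The cores of the stabilizations form an unlink, and zero-surgery on this unlink creates one 1-handle for each stabilization, while the surface and the link stay where they are.

The other two results of [LP24] concern genus one. The first is their Theorem 1.7.

**Theorem 1.3.** *Suppose that $X\colon S^3\to S^3$ has a horizontal decomposition of type $(1,u,\ell,0)$. If $\chi(X)=0$ then $X\cong S^3\times[0,1]$. If $\chi(X)=1$ then $X$ is the complement of two balls in $\pm\mathbb{CP}^2$.*

As in [LP24], where the idea is credited to Auroux [Au15], we use descent by Hurwitz moves. We stop as soon as a 2-handle cancels the 1-handle, so there is no need to solve a Diophantine equation or to examine Kirby diagrams case by case.

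Let $B_{p,q}$ be the rational homology ball of the rational blow-down construction, with boundary $L(p^2,pq-1)$. We read $q$ modulo $p$, and $B_{1,0}=B^4$. Let $F_k$, $k\in\mathbb Z$, be the Fibonacci numbers, with $F_0=0$ and $F_1=1$, and put
$$B_m=B_{F_{2m-1},F_{2m-5}},\qquad B'_m=(-1)^mB_{F_{m+1},F_m}\qquad(m\ge0).$$
In a decomposition of type $(1,1,2,0)$, call the lower and upper attaching circles $\gamma_1$ and $\gamma_2$, and let their relative framings be $-\delta_1$ and $-\delta_2$. Let $W_i$ be $S^1\times B^3$ with only the $i$-th 2-handle attached. The following combines Theorems 1.9 and 5.2 of [LP24].

**Theorem 1.4.** *For each horizontal decomposition of $\mathbb{CP}^2$ of type $(1,1,2,0)$, the disjoint union $W_1\sqcup W_2$ embeds smoothly in $\mathbb{CP}^2$, preserving orientation. If $W_1$ and $W_2$ are rational homology balls then, up to order, they are:*

1. *$B_m$ and $B_{m+1}$ for some $m\geq0$, if $\delta_1=\delta_2=1$;*
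2. *$B'_m$ and $B'_{m+1}$ for some $m\geq0$, if $\delta_1=-\delta_2$;*
3. *two copies of $B^4$, if $\delta_1=\delta_2=-1$.*

*All these pairs occur. The number $|\gamma_1\cdot\gamma_2|$ is $3$ in the first case and $1$ in the others.*

Section 2 contains the whole proof of Theorem 1.2. Sections 3 and 4 are independent of it and prove Theorems 1.3 and 1.4. No result of [LP24] is assumed.

## 2. Proof of Theorem 1.2

Take any handle decomposition of $X$, with $v$ 1-handles, and let $L\subset Y=\partial_-^vX$ be the framed attaching link of its 2-handles. By adding a cancelling pair we may assume $L\neq\emptyset$. Being a connected sum, $Y$ has a Heegaard splitting $H\cup_\Sigma H'$ of genus $v+g_H(\partial_-X)$.

### 2.1. First step: tunnels

By general position $L$ misses spines of $H$ and $H'$, so it has a diagram on $\Sigma$. After an isotopy, $L$ therefore lies in $\Sigma$ except for short arcs $a_1,\dots,a_c$ which dip into $H$. We make one dip at each undercrossing, and one on each component without undercrossings. Each $a_j$ is an unknotted arc in a small ball $Q_j$, cut off from $H$ by a disc $D_j$, and these balls are disjoint.

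Dig a thin tunnel $N_j=a_j\times D^2$ along each $a_j$. What remains of $Q_j$ is a solid torus $V_j$, whose core $U_j$ is a meridian of $a_j$. Each $U_j$ is unknotted in its own ball $Q_j$, so $U=\bigcup U_j$ is an unlink.

Transfer the tunnels from $H$ to $H'$. Then $H'$ gains $c$ three-dimensional 1-handles, and $H$ becomes a handlebody $H_1$, made of a copy of $H$ with the solid tori $V_j$ glued on along the discs $D_j$. Thus $\Sigma_1=\partial H_1$ is a Heegaard surface of $Y$ of genus $v+c+g_H(\partial_-X)$.

Inside each $N_j$, push $L\cap N_j$ onto an arc running from one end of the wall $a_j\times\partial D^2$ to the other. Now $L\subset\Sigma_1$. Every component of $L$ meets some circle $\{\mathrm{pt}\}\times\partial D^2$ transversely in one point, so it is non-separating. The arc may be chosen to wind around the wall any number of times in either direction, and each turn changes the surface framing by one. We choose the windings so that every component has relative framing $-1$.

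### 2.2. Second step: surgery on the unlink

Build $Y\times[0,1]$ from the top down, by attaching 2-handles along the 0-framed unlink $U$ and then cancelling them with $c$ 3-handles. The middle level is the manifold $Y'$ obtained by 0-surgery on $U$. Read from the bottom up, this decomposition consists of $c$ 1-handles leading from $Y$ to $Y'$, followed by $c$ 2-handles attached along the cores $K_j\subset Y'$ of the surgery solid tori, with certain framings.

Insert this copy of $Y\times[0,1]$ into $X$ between the 1-handles and the 2-handles. Since $L$ misses the surgery tori, it is also a framed link in $Y'$. So $X$ has a decomposition with $u=v+c$ 1-handles, whose 2-handles are attached along
$$K_1\cup\dots\cup K_c\cup L\ \subset\ Y'=\partial_-^uX .$$

Surgery on the core of $V_j$ replaces $V_j$ by another solid torus $V'_j$, with core $K_j$. Hence it replaces $H_1$ by another handlebody, and $\Sigma_1$ is a Heegaard surface of $Y'$. Its genus is $u+g_H(\partial_-X)$, as required.

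The core $K_j$ can be pushed out to any longitude of $V'_j$, and the surface framings of these longitudes realize all the framings of $K_j$. Choose the longitude which gives relative framing $-1$. We may assume that it misses $D_j$. It is then a non-separating curve in the punctured torus $\partial V'_j\setminus D_j\subset\Sigma_1$, and hence in $\Sigma_1$. Stop each push just short of $\Sigma_1$, so that $L$ is not met and all the $K_j$ lie on one parallel copy of $\Sigma_1$.

The attaching circles now lie on two parallel Heegaard surfaces, are non-separating, and have relative framing $-1$. Moving them slightly to distinct levels completes the proof. $\square$

## 3. Proof of Theorem 1.3

### 3.1. Preliminaries

Let $T$ be the Heegaard torus. We regard all level curves as curves on $T$, orient them arbitrarily, and identify them with their homology classes. A curve with relative framing $-\delta$ is said to have *sign* $\delta$. We use three standard facts.

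**(a)** Surgery on a level curve $\gamma$ of sign $\delta$ amounts to cutting along its level and regluing by the Dehn twist $\tau_\gamma^\delta$ (Lickorish [Li62]). In particular, $T\times[0,1]$ is still a product after the surgery. A curve $c$ just below $\gamma$ can then be pushed up through the levels, keeping its relative framing, to the curve $\tau_\gamma^\delta(c)$ just above $\gamma$. We orient $T$ so that
$$\tau_\gamma^\delta(c)=c+\delta\,(\gamma\cdot c)\,\gamma. \tag{3.1}$$

**(b)** If the lower and upper solid tori of a genus one splitting have meridians $\alpha$ and $\beta$, the first homology of the 3-manifold is $\mathbb Z/(\alpha\cdot\beta)$.

**(c)** Every self-diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LaP72].

Suppose $u=1$, and cap off $\partial_-X$ with a ball. By (b), the two solid tori have the same meridian $\lambda$. By (c), we can identify the union of the ball and the 1-handle with
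$$S^1\times D^2\times[0,1], \tag{3.2}$$
in such a way that the levels are the tori $S^1\times\partial D^2\times\{t\}$. A level curve $\gamma$ with $|\gamma\cdot\lambda|=1$ can be isotoped to meet the belt sphere $\partial(\{\mathrm{pt}\}\times D^2\times[0,1])$ transversely in one point. So a 2-handle attached along such a curve cancels the 1-handle.

**Lemma 3.1.** *Consider a genus one splitting of $S^3$ with lower and upper meridians $\alpha,\beta$, where $\alpha\cdot\beta=1$. Attach a 2-handle to $S^3\times[0,1]$ along $\gamma=p\alpha+q\beta$ with sign $\delta$. The new boundary is $S^3$ if and only if $pq-\delta=\pm1$. In that case the cobordism is $\pm\mathbb{CP}^2$ minus two balls, with the same sign $\pm$.*

*Proof.* The curve $\gamma$ is a torus knot with surface framing $pq$. This agrees with our orientation convention, since (3.1) gives $|\tau^\delta_\gamma(\alpha)\cdot\beta|=|pq-\delta|$. The handle thus has framing $pq-\delta$, which must be $\pm1$ if the boundary is $S^3$. Conversely, if $pq-\delta=\pm1$ then $|pq|\le2$, so $|p|=1$ or $|q|=1$. Hence $\gamma$ is a $\pm1$-framed unknot. $\square$

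### 3.2. Hurwitz moves

Record a decomposition of type $(1,1,2,0)$ as $(\gamma_1,\delta_1;\gamma_2,\delta_2)$, and put $\tau_i=\tau_{\gamma_i}$. We may attach either 2-handle first and then use (a) to push the other curve past it. This gives two mutually inverse *Hurwitz moves*, which replace the decomposition by
$$(\gamma_2,\delta_2;\ \tau_2^{\delta_2}(\gamma_1),\delta_1)\qquad\text{and}\qquad(\tau_1^{-\delta_1}(\gamma_2),\delta_2;\ \gamma_1,\delta_1). \tag{3.3}$$
Being isotopies of attaching circles, they do not change the oriented cobordism.

**Lemma 3.2.** *If $\partial_-X=\partial_+X=S^3$, Hurwitz moves turn any decomposition of type $(1,1,2,0)$ into one with $|\gamma_1\cdot\lambda|=1$.*

*Proof.* Put $x=\gamma_1\cdot\lambda$, $y=\gamma_2\cdot\lambda$ and $n=\gamma_2\cdot\gamma_1$. The two moves replace $(x,y)$ by $(y,x')$ and by $(y',x)$, where $x'=x+\delta_2ny$ and $y'=y+\delta_1nx$. By (a), (b) and (3.1),
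$$\pm1=\tau_2^{\delta_2}\tau_1^{\delta_1}(\lambda)\cdot\lambda=\delta_1x^2+\delta_2y^2+\delta_1\delta_2\,nxy. \tag{3.4}$$
The right-hand side equals both $\delta_1xx'+\delta_2y^2$ and $\delta_1x^2+\delta_2yy'$.

Use Hurwitz moves to minimize $|x|+|y|$. Then $|x|\le|x'|$ and $|y|\le|y'|$, so
$$x^2\le|xx'|\le y^2+1\qquad\text{and}\qquad y^2\le|yy'|\le x^2+1.$$
Hence either $\{|x|,|y|\}=\{0,1\}$ or $|x|=|y|$. In the latter case $x^2$ divides $1$ by (3.4). So $|x|=1$ or $|y|=1$, and if $|y|=1$ we apply the first move once more. $\square$

### 3.3. Last step

We have $u=b_1(\partial_-^uX)\le1$ and $\chi(X)=\ell-u$.

Let $\chi(X)=0$. If $u=0$ there are no handles. If $u=1$, the only attaching circle $\gamma$ satisfies $\pm1=\tau_\gamma^\delta(\lambda)\cdot\lambda=\delta(\gamma\cdot\lambda)^2$, so the two handles cancel.

Let $\chi(X)=1$. If $u=0$, apply Lemma 3.1. If $u=1$, Lemma 3.2 lets us assume that the handle along $\gamma_1$ cancels the 1-handle. By (a), the curve $\gamma_2$ is horizontal in a genus one splitting of the resulting $S^3$, with meridians $\tau_1^{\delta_1}(\lambda)$ and $\lambda$. So Lemma 3.1 applies again. $\square$

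## 4. Proof of Theorem 1.4

The embedding is obtained as in [LP24, Lemma 5.1]. Choose disjoint closed intervals $J_1,J_2$ around the levels of $\gamma_1,\gamma_2$. In the model (3.2), the slice $S^1\times D^2\times J_i$ together with the $i$-th 2-handle is a copy of $W_i$, and the two copies are disjoint.

Next we list the decompositions of $\mathbb{CP}^2$. For a curve $\mu$ with $\mu\cdot\lambda=1$, define three sequences of signed curves indexed by $k\in\mathbb Z$:

- $a_k=F_{2k-1}\,\mu-F_{2k-5}\,\lambda$, with sign $1$;
- $b_k=F_{k+1}\,\mu+F_k\,\lambda$, with sign $(-1)^k$;
- $c_k=\mu,\ \lambda,\ \mu+\lambda$ for $k\equiv0,1,2\bmod3$ respectively, with sign $-1$.

**Lemma 4.1.** *Up to the orientations of the curves and the choice of $\mu$, the horizontal decompositions of $\mathbb{CP}^2$ of type $(1,1,2,0)$ are exactly the pairs of consecutive terms of these sequences.*

*Proof.* The recursions $a_{k+2}=3a_{k+1}-a_k$ and $b_{k+2}=b_{k+1}+b_k$, with the initial values, give
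$$a_{k+1}\cdot a_k=-3,\qquad b_{k+1}\cdot b_k=(-1)^{k+1}.$$
By (3.1), the first move in (3.3) therefore takes each consecutive pair of these two sequences to the next pair, up to orientations. The same is checked directly for the three pairs of $(c_k)$. So each sequence is one Hurwitz orbit.

By Lemma 3.2 it suffices to consider decompositions with $\gamma_1\cdot\lambda=1$. After the cancellation the meridians are $\alpha=\delta_1\tau_1^{\delta_1}(\lambda)=\gamma_1+\delta_1\lambda$ and $\lambda$. By Lemma 3.1, the curve $\gamma_2=p\alpha+q\lambda$ gives $\mathbb{CP}^2$ exactly when $pq=1+\delta_2$. This leaves two curves $\pm\gamma_2$ for each choice of signs. Each is a consecutive pair, for a suitable $\mu\in\gamma_1+\mathbb Z\lambda$:

| $(\delta_1,\delta_2)$ | $\gamma_2$ | pair | $\gamma_2$ | pair |
|---|---|---|---|---|
| $(1,1)$ | $\gamma_1+3\lambda$ | $(a_0,a_1)$ | $2\gamma_1+3\lambda$ | $(a_1,a_2)$ |
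| $(-1,1)$ | $\gamma_1+\lambda$ | $(-b_{-3},b_{-2})$ | $2\gamma_1-\lambda$ | $(b_1,b_2)$ |
| $(1,-1)$ | $\gamma_1+\lambda$ | $(b_0,b_1)$ | $\lambda$ | $(b_{-2},b_{-1})$ |
| $(-1,-1)$ | $\gamma_1-\lambda$ | $(c_2,c_3)$ | $\lambda$ | $(c_0,c_1)$ |

All three sequences appear in the table, which proves both inclusions. $\square$

It remains to identify the pieces. For coprime $p>q>0$, attaching a 2-handle to $S^1\times B^3$ along $p\mu-q\lambda$ with sign $1$ gives $B_{p,q}$ [LM14, §3.2]. Moreover $B_{p,q}\cong B_{p,p-q}$ as oriented manifolds [ES18, Remark 2.8]. Changing $\mu$ changes $q$ by a multiple of $p$, and reflecting $D^2$ in (3.2) negates both $q$ and the sign. Hence a curve $p\mu\pm q\lambda$ with $p\ne0$ and sign $\delta$ gives $\delta B_{|p|,q}$. The curve $\lambda$ does not give a rational homology ball.

Thus $a_m$ gives $B_m$ and $b_m$ gives $B'_m$ for $m\ge0$. Negative indices add nothing, because of the identities
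$$F_{-j}=(-1)^{j+1}F_j,\qquad F_{2k+3}+F_{2k-5}=7F_{2k-1},\qquad F_{k+2}=F_{k+1}+F_k.$$
They show that $a_{1-k}$ gives the same ball as $a_k$, and that $b_{-2-k}$ gives the same ball as $b_k$ for $k\neq-1$. The pairs containing $b_{-1}=\lambda$ or $c_1=\lambda$ are excluded by hypothesis, and $(c_2,c_3)$ gives two copies of $B^4$. The values of $|\gamma_1\cdot\gamma_2|$ were found above for $(a_k)$ and $(b_k)$, and $|c_2\cdot c_3|=1$. Theorem 1.4 now follows from Lemma 4.1. $\square$

## References

[Au15] D. Auroux, *Factorizations in $SL(2,\mathbb Z)$ and simple examples of inequivalent Stein fillings*, J. Symplectic Geom. 13 (2015), 261–277.

[Cl80] B. Clark, *The Heegaard genus of manifolds obtained by surgery on links and knots*, Internat. J. Math. Math. Sci. 3 (1980), 583–589.

[EMPR] J. B. Etnyre, H. Min, L. Piccirillo and A. Roy, *Small symplectic caps and embeddings of homology balls in the complex projective plane*, arXiv:2305.16207.

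[ES18] J. D. Evans and I. Smith, *Markov numbers and Lagrangian cell complexes in the complex projective plane*, Geom. Topol. 22 (2018), 1143–1180.

[GK16] D. Gay and R. Kirby, *Trisecting 4-manifolds*, Geom. Topol. 20 (2016), 3097–3132.

[GO] M. Golla and B. Owens, *The Farey tree and embeddings of lens spaces and rational balls in $\mathbb{CP}^2$*, arXiv:2512.09183.

[GS99] R. E. Gompf and A. I. Stipsicz, *4-manifolds and Kirby calculus*, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

[LaP72] F. Laudenbach and V. Poénaru, *A note on 4-dimensional handlebodies*, Bull. Soc. Math. France 100 (1972), 337–344.

[Li62] W. B. R. Lickorish, *A representation of orientable combinatorial 3-manifolds*, Ann. of Math. 76 (1962), 531–540.

[LM14] Y. Lekili and M. Maydanskiy, *The symplectic topology of some rational homology balls*, Comment. Math. Helv. 89 (2014), 571–596.

[LP24] P. Lisca and A. Parma, *Horizontal decompositions, I*, Algebr. Geom. Topol. 24 (2024), 3503–3525; arXiv:2205.00482.

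[LP25] P. Lisca and A. Parma, *Horizontal decompositions, II*, Algebr. Geom. Topol. 25 (2025), 2179–2207.
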